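\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bv}{\bar\nabla}
\newcommand{\om}{\omega_{n-1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[Weighted Alexandrov-Fenchel inequalities without flows]{Weighted Alexandrov-Fenchel inequalities and the hyperbolic GBC mass: a proof without flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequality of Ge, Wang and Wu
\[
\int_\Sigma V\sigma_{2k-1}\,d\mu\ge C_{n-1}^{2k-1}\om\left(\left(\frac{|\Sigma|}{\om}\right)^{\frac n{k(n-1)}}+\left(\frac{|\Sigma|}{\om}\right)^{\frac{n-2k}{k(n-1)}}\right)^k,\qquad V=\cosh r,
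\]
for horospherical convex hypersurfaces $\Sigma\subset\HH^n$, including the case of equality. The proof uses only classical facts about Euclidean convex bodies. It needs no curvature flow and no previously known inequality in $\HH^n$, even for $k=1$. It also covers the mean curvatures of even order and gives a remainder term. Part 1 states the results and deduces the Penrose inequality for the Gauss-Bonnet-Chern mass of graphs. Part 2 proves the inequality above.
\end{abstract}

\subjclass[2020]{53C21, 52A39, 52A40}
\keywords{Alexandrov-Fenchel inequality, mixed volume, Cauchy formula, Gauss-Bonnet-Chern mass, Penrose inequality}

\maketitle
\tableofcontents

\part{The Penrose inequality for the GBC mass}

\section{Introduction}

A lower bound for the scalar curvature of a manifold often forces a lower bound for its mass. The basic examples are the positive mass theorem and, in the presence of a horizon, the Riemannian Penrose inequality. For asymptotically flat graphs, Lam \cite{Lam} reduced the latter to Minkowski's inequality between the total mean curvature and the area of the horizon. For asymptotically hyperbolic graphs, Dahl-Gicquaud-Sakovich \cite{DGS} found that the relevant quantity is the weighted integral $\int_\Sigma V\sigma_1d\mu$. Here
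\[
V=\cosh r,
\]
and $r$ is the distance to a fixed point $x_0$ of the hyperbolic space $(\HH^n,b)$. The sharp bound for this integral in terms of area is due to de Lima-Gir\~ao \cite{dLG}.

Ge, Wang and Wu \cite{GWW} extended this theory to their Gauss-Bonnet-Chern (GBC) mass $m_k^{\HH}$. Their Penrose inequality rests on the theorem below, which is the subject of this paper. Unless stated otherwise, $\Sigma$ is a smooth, closed, connected, embedded hypersurface in $\HH^n$ with outer normal $\nu$, principal curvatures $\kappa_i$ and area $|\Sigma|$. It is {\it horospherical convex} if all $\kappa_i\ge1$. We write $\sigma_j$ for the $j$-th elementary symmetric function of the $\kappa_i$, $C_m^j$ for the binomial coefficients, $p_j=\sigma_j/C_{n-1}^j$, and $\om=|\Sp^{n-1}|$.

\begin{theo}[{\cite[Theorem 1.5]{GWW}}]\label{main}
If $2\le 2k\le n$ and $\Sigma\subset\HH^n$ is horospherical convex, then
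\begin{equation}\label{wAF}
\int_\Sigma V\sigma_{2k-1}\,d\mu\ge C_{n-1}^{2k-1}\om\left(\left(\frac{|\Sigma|}{\om}\right)^{\frac n{k(n-1)}}+\left(\frac{|\Sigma|}{\om}\right)^{\frac{n-2k}{k(n-1)}}\right)^k,
\end{equation}
with equality exactly for the geodesic spheres centered at $x_0$.
\end{theo}

The proof in \cite{GWW} is an induction on $k$ which depends on three flows. The case $k=1$ is taken from \cite{dLG}, where it is proved by the inverse mean curvature flow with the help of inequalities of Brendle \cite{Brendle} and Brendle-Hung-Wang \cite{BHW}. The induction step uses a conformal flow, and also the unweighted inequalities which Wang-Xia \cite{WX} obtained from a quermassintegral preserving flow. Later Hu-Li-Wei \cite{HLW} and Hu-Li \cite{HL} proved larger families of inequalities containing \eqref{wAF}, for horospherical convex and for static convex domains respectively. These proofs require the convergence of a locally constrained flow and the preservation of convexity along it.

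Very recently Xu \cite{Xu}, and also Bi-Hu \cite{BH}, identified the integrals $\int_\Sigma Vp_jd\mu$ with Euclidean mixed volumes and compared them sharply with one another. The area $|\Sigma|$ is not among these mixed volumes. Their comparison reduces \eqref{wAF} to the case $k=1$, which still has to be taken from \cite{dLG}. We know of no earlier proof of Theorem \ref{main} that avoids flows.

We prove the following more precise statement directly. Let $\bv$ and $\nabla$ be the connections of $\HH^n$ and $\Sigma$, let $u=\langle\bv V,\nu\rangle$, and define constants $s,c>0$ and $D\ge0$ by
\begin{equation}\label{scD}
|\Sigma|=\om s^{n-1},\qquad c=\sqrt{1+s^2},\qquad D=\int_\Sigma\Big(\sqrt{1+|\nabla V|^2}-1\Big)d\mu .
\end{equation}

\begin{theo}\label{refined}
Let $n\ge2$ and suppose that $\Sigma\subset\HH^n$ satisfies
\begin{equation}\label{convex}
\kappa_i>\max\{0,u/V\},\qquad i=1,\dots,n-1.
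\end{equation}
Then for $0\le j\le n-1$,
\begin{equation}\label{wAF2}
\int_\Sigma Vp_j\,d\mu\ge\om s^{n-1-j}c^{j+1}+\Big(j-\frac1{n-1}\Big)\frac{s^j}{c^{j+1}}\,D,
\end{equation}
with equality exactly for the geodesic spheres centered at $x_0$.
\end{theo}

Since $|u|\le\sinh r<V$, every horospherical convex hypersurface satisfies \eqref{convex}, whether or not it encloses $x_0$.

The proof starts from the mixed volume formula of \cite{Xu,BH}, which we derive in Section \ref{sec_mixed}. The new step, Proposition \ref{key}, brings in the hyperbolic area. It is the case $j=0$ of \eqref{wAF2}, and it follows from Cauchy's projection formula with a weight. Its error term is negative, but for $j\ge1$ a binomial expansion produces a positive term which absorbs it. The only substantial result that we quote is the classical Euclidean inequality \eqref{AF}. For odd orders this is the limit of \eqref{wAF} for small hypersurfaces, so any proof of \eqref{wAF} has to use it or reprove it.

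We also include a short proof of the application to the mass. The terminology is explained in Subsection \ref{sub_mass}.

\begin{theo}[Penrose inequality, {\cite[Theorem 5.2]{GWW}}]\label{Penrose}
Let $1\le k<n/2$. Consider an asymptotically hyperbolic graph with $\widetilde L_k\ge0$ whose horizon has horospherical convex components $\Sigma_1,\dots,\Sigma_l$. Then
\begin{equation}\label{Pen}
m_k^{\HH}\ge\sum_{i=1}^l\frac1{2^k}\left(\left(\frac{|\Sigma_i|}{\om}\right)^{\frac n{k(n-1)}}+\left(\frac{|\Sigma_i|}{\om}\right)^{\frac{n-2k}{k(n-1)}}\right)^k.
\end{equation}
The anti-de Sitter Schwarzschild type metrics give equality.
\end{theo}

Section \ref{sec_prelim} collects the definition of the mass and the facts from convex geometry that we quote. In Section \ref{sec_Penrose} we deduce Theorem \ref{Penrose} from Theorem \ref{main}. Sections \ref{sec_mixed}--\ref{sec_proof} prove Theorems \ref{refined} and \ref{main}, and can be read directly after Subsection \ref{sub_mixed}.

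\section{Preliminaries}\label{sec_prelim}

\subsection{Asymptotically hyperbolic graphs and their GBC mass}\label{sub_mass}
We use the setting of \cite{GWW}. Let $1\le k<n/2$ and write $\HH^{n+1}=(\HH^n\times\R,\,b+V^2dt^2)$. Let $\Omega\subset\HH^n$ be a bounded open set with smooth boundary. Let $M\subset\HH^{n+1}$ be a smooth hypersurface with boundary which is the graph of a function $f$ on $\HH^n\setminus\Omega$, smooth away from $\partial\Omega$. Its metric is
\[
g=b+e,\qquad e=V^2df\otimes df .
\]
We assume that $\partial\Omega$ is a {\it horizon}: $f$ is locally constant on $\partial\Omega$, and $|\bv f|\to\infty$ there. In terms of the curvature tensor of $g$ and the generalized Kronecker delta, put
\begin{align*}
\widetilde R_{ij}{}^{pq}&=R_{ij}{}^{pq}+\delta_i^p\delta_j^q-\delta_i^q\delta_j^p,\\
\widetilde P^{ij}{}_{pq}&=\frac1{2^k}\,\delta^{i_1\cdots i_{2k-2}\,ij}_{j_1\cdots j_{2k-2}\,pq}\,
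\widetilde R_{i_1i_2}{}^{j_1j_2}\cdots\widetilde R_{i_{2k-3}i_{2k-2}}{}^{j_{2k-3}j_{2k-2}},\\
\widetilde L_k&=\widetilde P^{ij}{}_{pq}\widetilde R_{ij}{}^{pq}.
\end{align*}
Indices are moved with $g$. We call the graph {\it asymptotically hyperbolic} if $e$, $\bv e$ and $\bv^2e$ are $O(\exp(-\tau r))$ for some $\tau>n/(k+1)$, and $V\widetilde L_k$ is integrable on $M$. Its mass is
\begin{equation}\label{mass}
m_k^{\HH}=\gamma\lim_{r\to\infty}\int_{S_r}b(U,\nu)\,d\mu,\qquad
U^i=\big(V\bv_qe_{jp}-e_{jp}\bv_qV\big)\widetilde P^{ijpq},
\end{equation}
where $S_r$ is the sphere of radius $r$ about $x_0$ and $\gamma=\frac{(n-2k)!}{2^{k-1}(n-1)!\,\om}$. For a general metric, \cite{GWW} defines the mass as the infimum of such limits over all centers of the weight. The results on graphs are stated there under the normalization that $x_0$ attains the infimum, and we keep this normalization. We do not use the coordinate invariance of the mass.

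\subsection{Mixed volumes}\label{sub_mixed}
Let $B$ be the closed unit ball about the origin of $\R^n$, and let $H_K$ be the support function of a convex body $K$. We write $[K_1\cdots K_n]$ for $n$ times the mixed volume of $K_1,\dots,K_n$, with exponents for repeated entries. The following facts are classical; see \cite[Sections 2.5, 5.1 and 7.4]{Schneider}.

\begin{enumerate}
\item The bracket is symmetric. In each entry it is monotone under inclusion and linear under Minkowski combinations with nonnegative coefficients. Moreover, $[K^n]=n\Vol(K)$ and $[K^{n-1}B]=|\partial K|$.
\item Let $H$ be positively $1$-homogeneous and smooth on $\R^n\setminus\{0\}$, with Hessian positive definite on $\theta^\perp$ at each $\theta\in\Sp^{n-1}$. Then $H$ is the support function of a smooth convex body, and its gradient is the inverse of the Gauss map.
\item (Alexandrov-Fenchel inequality.) If $K$ has interior points, then
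\begin{equation}\label{AF}
[K^{n-1-i}B^{i+1}]\ge\om\left(\frac{|\partial K|}{\om}\right)^{\frac{n-1-i}{n-1}},\qquad 0\le i\le n-1.
\end{equation}
\end{enumerate}
We will not need the case of equality in \eqref{AF}.

\section{Penrose inequality for graphs with a horizon}\label{sec_Penrose}

The two identities below are from \cite{GWW}. We shorten their derivation by means of the Killing field $\partial_t$, following the flux formula of \cite{ALM} and its use for $k=1$ in \cite{dLG0}. Put $W=\sqrt{1+V^2|\bv f|^2}$, so that $dv_g=W\,dv_b$.

\begin{prop}\label{flux}
We have $\dv_bU=\frac12V\widetilde L_k$. On a regular level set of $f$, regarded as a hypersurface of $\HH^n$ with unit normal $\nu$,
\begin{equation}\label{level}
\gamma\,b(U,\nu)=\frac{(1-W^{-2})^k}{2^k\om}\,Vp_{2k-1}.
\end{equation}
\end{prop}

\begin{proof}
Subscripts on $f$ and $V$ denote covariant derivatives for $b$. With respect to the unit normal $\xi=(V^{-1}\partial_t-V\bv f)/W$, the second fundamental form $A$ of $M$ is given by
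\begin{equation}\label{A}
WA_{jq}=Vf_{jq}+f_jV_q+V_jf_q+V^2\langle\bv f,\bv V\rangle f_jf_q .
\end{equation}
The Gauss equation reads $\widetilde R_{ij}{}^{pq}=A_i^pA_j^q-A_i^qA_j^p$. Hence
\[
T^i_p:=\widetilde P^{ij}{}_{pq}A^q_j=\frac12\,\delta^{i\,i_1\cdots i_{2k-1}}_{p\,j_1\cdots j_{2k-1}}A^{j_1}_{i_1}\cdots A^{j_{2k-1}}_{i_{2k-1}},
\qquad T^i_pA^p_i=\frac12\widetilde L_k .
\]
Thus $T$ is a multiple of a Newton tensor of $A$. It is symmetric, and it is divergence-free for $g$ by the Codazzi equation.

Let $Y$ be the part of $\partial_t$ tangent to $M$, so that $Y_p=V^2f_p$ and $\partial_t=Y+(V/W)\xi$. Since $\partial_t$ is a Killing field, the symmetric part of $\nabla^gY$ is $(V/W)A$. Next,
\[
V\bv_qe_{jp}-e_{jp}V_q=Y_p(Vf_{jq}+f_jV_q)+V^3f_jf_{pq}.
\]
By \eqref{A}, this differs from $WY_pA_{jq}$ by terms symmetric in $p,q$, which $\widetilde P^{ijpq}$ annihilates. Therefore $U=W\,TY$, and
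\[
\dv_bU=W\dv_g(TY)=V\,T^i_pA^p_i=\tfrac12V\widetilde L_k .
\]

On a level set with second fundamental form $h$, take a $b$-orthonormal frame whose $n$-th vector is $\nu$. Put $\lambda=Vf_n/W$, so that $\lambda^2=1-W^{-2}$. In this frame $g=\operatorname{diag}(1,\dots,1,W^2)$ and $WY=V\lambda\nu$, while \eqref{A} gives $A_\alpha^\beta=\lambda h_{\alpha\beta}$ for $\alpha,\beta<n$. Consequently
\[
b(U,\nu)=V\lambda\,T^n_n=\frac{(2k-1)!}{2}\,\lambda^{2k}\,V\sigma_{2k-1},
\]
which is \eqref{level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Penrose}]
The height $t$ is locally constant on $\partial M$ and has no critical point there, since $M$ is vertical along $\partial M$. So the level sets of $f$ near $\Sigma_i$ converge smoothly to $\Sigma_i$, and $W\to\infty$ on them. Apply the divergence theorem between these level sets and $S_r$, and pass to the limit. By Proposition \ref{flux},
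\begin{equation}\label{massformula}
m_k^{\HH}=\frac\gamma2\int_M\frac{V\widetilde L_k}{W}\,dv_g+\frac1{2^k\om}\sum_{i=1}^l\int_{\Sigma_i}Vp_{2k-1}\,d\mu .
\end{equation}
Theorem \ref{main}, proved in Part 2, now gives \eqref{Pen}. The assertion about equality is checked in Example \ref{adS}.
\end{proof}

\begin{rema}
For $\Omega=\emptyset$, formula \eqref{massformula} is the positive mass theorem for graphs \cite[Theorem 1.3]{GWW}. For a connected horizon, \eqref{Pen} is \cite[Theorem 1.6]{GWW}. For several components, the sum in \eqref{Pen} is the bound proved in \cite[Theorem 5.2]{GWW}. Its terms are not subadditive in the area, and we do not claim the version with the total area in that case.
\end{rema}

\begin{exam}\label{adS}
Let $m>0$ and $\rho=\sinh r$, and define $\rho_0>0$ by $\rho_0^{n/k}+\rho_0^{n/k-2}=2m$. The anti-de Sitter Schwarzschild type metric
\[
g=\big(1+\rho^2-2m\rho^{2-\frac nk}\big)^{-1}d\rho^2+\rho^2g_{\Sp^{n-1}},\qquad\rho\ge\rho_0,
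\]
is induced on a radial graph with horizon $\{\rho=\rho_0\}$ and $1-W^{-2}=2m\rho^{2-n/k}V^{-2}$. On a centered sphere $p_{2k-1}=(V/\rho)^{2k-1}$, so \eqref{level} gives $\gamma\int_{S_r}b(U,\nu)d\mu=m^k$ whenever $\rho>\rho_0$. Hence $m_k^{\HH}=m^k$, and $\widetilde L_k=0$ by Proposition \ref{flux} and rotational symmetry. By the choice of $\rho_0$, the right side of \eqref{Pen} is also $m^k$.
\end{exam}

\part{Weighted Alexandrov-Fenchel inequalities in $\HH^n$}

\section{Mixed volume formulas}\label{sec_mixed}

From now on $\Sigma$ satisfies \eqref{convex}, and $s,c,D$ are as in \eqref{scD}. In this section we attach two Euclidean convex bodies to $\Sigma$. The construction and formula \eqref{mixed} are due to Xu \cite{Xu} and Bi-Hu \cite{BH}. The underlying projection was used earlier by Li-Xu \cite{LX}.

Realize $\HH^n$ as the upper hyperboloid in Minkowski space $\R\times\R^n$, with $x_0=(1,0)$. The time coordinate is then $V$, and the projection to $\R^n$ is a diffeomorphism. The position vector and the outer normal of $\Sigma$ have the form
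\[
X=(V,x),\qquad \nu=(u,y),\qquad x,y:\Sigma\to\R^n .
\]
A dot denotes the Euclidean product. The vectors $X$ and $\nu$ are Lorentz orthonormal and orthogonal to $dX$, that is,
\begin{equation}\label{relations}
\begin{gathered}
|x|^2=V^2-1,\qquad |y|^2=1+u^2,\qquad x\cdot y=uV,\\
x\cdot dx=V\,dV,\qquad y\cdot dx=u\,dV .
\end{gathered}
\end{equation}
Since $|\nabla V|^2+u^2=|\bv V|^2=V^2-1$, we may set
\[
w=\sqrt{1+|\nabla V|^2}=\sqrt{V^2-u^2},\qquad N=\frac{Vy-ux}{w}.
\]

\begin{lemm}\label{K}
The hypersurface $x(\Sigma)$ bounds a convex body $K$ with outer unit normal $N$ and area element $w\,d\mu$. Moreover,
\begin{equation}\label{support}
x\cdot N=\frac uw,\qquad y\cdot N=\frac Vw=\sqrt{1+(x\cdot N)^2},\qquad |\partial K|=|\Sigma|+D .
\end{equation}
\end{lemm}

\begin{proof}
From \eqref{relations} we get $|N|=1$, $N\cdot dx=0$ and the formulas for $x\cdot N$ and $y\cdot N$. The projection $y$ of $\nu$ points outward and $y\cdot N>0$, so $N$ is the outer normal. The metric induced by $x$ is $g_\Sigma+dV\otimes dV$, whose area element is $w\,d\mu$.

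Work in an orthonormal principal frame of $\Sigma$. The Gauss formula $\nabla_i\nabla_jX=\delta_{ij}(X-\kappa_i\nu)$ gives
\begin{equation}\label{II}
\nabla_ix\cdot\nabla_jN=-N\cdot\nabla_j\nabla_ix=\frac{V\kappa_i-u}{w}\,\delta_{ij},
\end{equation}
which is positive definite by \eqref{convex}. By Hadamard's theorem, $x(\Sigma)$ bounds a convex body and $N:\Sigma\to\Sp^{n-1}$ is a diffeomorphism.
\end{proof}

\begin{lemm}\label{L}
There is a convex body $L$ with $H_L=\sqrt{1+H_K^2}$ on $\Sp^{n-1}$, and
\begin{equation}\label{mixed}
\int_\Sigma Vp_j\,d\mu=[K^{n-1-j}L^{j+1}],\qquad 0\le j\le n-1 .
\end{equation}
\end{lemm}

\begin{proof}
Let $H$ be the positively $1$-homogeneous function with $H(N)=y\cdot N$. By \eqref{support}, it equals $\sqrt{1+H_K^2}$ on the sphere. The Weingarten equation gives $\nabla_iy=\kappa_i\nabla_ix$. In particular $N\cdot dy=0$, so the gradient of $H$ at $N$ is $y$. Its Hessian on $N^\perp$ is therefore represented by $\nabla_iy\cdot\nabla_jN=\kappa_i\nabla_ix\cdot\nabla_jN$, which is positive definite by \eqref{II} and \eqref{convex}. Thus $H=H_L$ for a convex body $L$.

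For $t\ge0$, the boundary of $K+tL$ is parametrized by $x+ty$, the gradient of $H_K+tH_L$. It has normal $N$, normal speed $y\cdot N=V/w$ and area element $\prod_i(1+t\kappa_i)\,w\,d\mu$. Hence
\[
[(K+tL)^{n-1}L]=\frac d{dt}\Vol(K+tL)=\int_\Sigma V\prod_{i=1}^{n-1}(1+t\kappa_i)\,d\mu .
\]
Comparing the coefficients of $t^j$ gives \eqref{mixed}.
\end{proof}

\section{A key integral inequality}\label{sec_key}

For $\theta\in\Sp^{n-1}$, let $K_\theta$ be the orthogonal projection of $K$ to $\theta^\perp$. Let $\beta$ be the volume of the unit ball of $\R^{n-1}$, so that
\begin{equation}\label{cos}
\int_{\Sp^{n-1}}|v\cdot\theta|\,d\theta=2\beta|v|,\qquad v\in\R^n .
\end{equation}
The first formula in the next lemma is Cauchy's. The second is the spherical Crofton formula (see \cite{Santalo}) written in a gnomonic chart. One computation proves both.

\begin{lemm}\label{Cauchy}
We have
\[
|\partial K|=\frac1\beta\int_{\Sp^{n-1}}\int_{K_\theta}dz\,d\theta,\qquad
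\int_\Sigma V^{1-n}d\mu=\frac1\beta\int_{\Sp^{n-1}}\int_{K_\theta}\frac{dz\,d\theta}{(1+|z|^2)^{\frac{n+1}2}} .
\]
\end{lemm}

\begin{proof}
At a point of $\Sigma$, let $Q$ be the positive square root of $V^2I-x\otimes x$. Since $V^2=1+|x|^2$, we have $\det Q=V^{n-1}$ and $Q^{-2}=V^{-2}(I+x\otimes x)$. By \eqref{support}, it follows that $|Q^{-1}N|=1/w$.

The projection $\partial K\to K_\theta$ is two-to-one over the interior of $K_\theta$ and has Jacobian $|N\cdot\theta|$. It sends $x$ to a point $z$ with $1+|z|^2=V^2-(x\cdot\theta)^2=|Q\theta|^2$. So for every real $a$,
\[
\int_{\Sp^{n-1}}\int_{K_\theta}\frac{dz\,d\theta}{(1+|z|^2)^{a/2}}
=\frac12\int_\Sigma\left(\int_{\Sp^{n-1}}\frac{|N\cdot\theta|}{|Q\theta|^{a}}\,d\theta\right)w\,d\mu .
\]
For $a=0$ the inner integral on the right is $2\beta$, which gives the first formula. For $a=n+1$ substitute $\eta=Q\theta/|Q\theta|$, for which $d\eta=\det Q\,|Q\theta|^{-n}d\theta$. By \eqref{cos}, the inner integral becomes
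\[
\frac1{\det Q}\int_{\Sp^{n-1}}|Q^{-1}N\cdot\eta|\,d\eta=\frac{2\beta}{V^{n-1}w},
\]
which gives the second formula.
\end{proof}

\begin{prop}\label{key}
We have
\begin{equation}\label{keyineq}
c\int_\Sigma V\,d\mu\ge c^2|\Sigma|-\frac D{n-1},
\end{equation}
and equality implies $V\equiv c$ on $\Sigma$.
\end{prop}

\begin{proof}
By Lemma \ref{Cauchy},
\begin{equation}\label{bath}
c^{n+1}\int_\Sigma V^{1-n}d\mu-|\partial K|
=\frac1\beta\int_{\Sp^{n-1}}\int_{K_\theta}\left(\Big(\frac{1+s^2}{1+|z|^2}\Big)^{\frac{n+1}2}-1\right)dz\,d\theta .
\end{equation}
The integrand is positive for $|z|<s$ and negative for $|z|>s$. So the right side does not decrease when $K$ is replaced by $sB$. This ball is the body attached to the centered sphere $\{V=c\}$, which has area $|\Sigma|$. For that sphere the left side of \eqref{bath} equals $(c^2-1)|\Sigma|$. Therefore
\[
c^{n+1}\int_\Sigma V^{1-n}d\mu\le|\partial K|+(c^2-1)|\Sigma|=c^2|\Sigma|+D .
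\]
On the other hand, the inequality of arithmetic and geometric means gives
\[
(n-1)\,cV+c^{n+1}V^{1-n}\ge nc^2,
\]
with equality only where $V=c$. Integrating this over $\Sigma$ and subtracting the previous estimate proves both assertions.
\end{proof}

\section{Proof of the weighted Alexandrov-Fenchel inequalities}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{refined}]
By the Cauchy-Schwarz inequality, $1+sH_K\le c\sqrt{1+H_K^2}=cH_L$ on $\Sp^{n-1}$. This means that
\begin{equation}\label{incl}
B+sK\subset cL .
\end{equation}
Put $a_i=c\,[K^{n-1-i}B^iL]$ for $0\le i\le n-1$. By \eqref{mixed} and Proposition \ref{key},
\begin{equation}\label{a0}
a_0=c\int_\Sigma V\,d\mu\ge\om c^2s^{n-1}-\frac D{n-1}.
\end{equation}
For $i\ge1$ we use \eqref{incl}, and then \eqref{AF} with $|\partial K|\ge|\Sigma|=\om s^{n-1}$, to get
\begin{equation}\label{ai}
a_i\ge[K^{n-1-i}B^{i+1}]+s\,[K^{n-i}B^i]\ge\om\big(s^{n-1-i}+s^{n+1-i}\big)=\om c^2s^{n-1-i}.
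\end{equation}
When $i=1$, the second bracket is $|\partial K|=\om s^{n-1}+D$, so in fact
\begin{equation}\label{a1}
a_1\ge\om c^2s^{n-2}+sD .
\end{equation}
Now apply \eqref{incl} to $j$ of the $j+1$ copies of $L$ in \eqref{mixed}, expand, and insert \eqref{a0}--\eqref{a1}:
\begin{align*}
c^{j+1}\int_\Sigma Vp_j\,d\mu
&\ge c\,[K^{n-1-j}(B+sK)^jL]=\sum_{i=0}^jC_j^i\,s^{j-i}a_i\\
&\ge\om c^2s^{n-1-j}\sum_{i=0}^jC_j^i\,s^{2(j-i)}+\Big(j-\frac1{n-1}\Big)s^jD\\
&=\om s^{n-1-j}c^{2j+2}+\Big(j-\frac1{n-1}\Big)s^jD .
\end{align*}
This is \eqref{wAF2}.

Since $a_0$ has the positive coefficient $s^j$, equality in \eqref{wAF2} forces equality in \eqref{a0}. Then $V\equiv c$ by Proposition \ref{key}, so $\Sigma$ is a geodesic sphere centered at $x_0$. Conversely, such a sphere has $V=c$, $\kappa_i=c/s$ and $D=0$, and gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Horospherical convexity implies \eqref{convex}. Take $j=2k-1\ge1$ in \eqref{wAF2}. The first term on the right is
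\[
\om s^{n-2k}(1+s^2)^k=\om\big(s^{\frac nk}+s^{\frac{n-2k}k}\big)^k,
\]
and the second is nonnegative. This proves \eqref{wAF}. Equality in \eqref{wAF} forces equality in \eqref{wAF2}, so $\Sigma$ is a sphere centered at $x_0$. These spheres have $D=0$ and do give equality.
\end{proof}

\begin{rema}
For even $j\ge2$, dropping the last term of \eqref{wAF2} gives the inequality conjectured in \cite[Section 9]{GWW} and proved by a flow in \cite{HLW}. For $j=0$ the last term cannot be dropped in general, by a counterexample of Gir\~ao-Pinheiro-Pinheiro-Rodrigues \cite{GPPR} in $\HH^3$. Proposition \ref{key} is thus a corrected form of that case of the conjecture.
\end{rema}

\end{document}
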